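\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\W}{\mathscr{W}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
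\newcommand{\SExt}{\mathscr{E}\!xt}
\newcommand{\SHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Segre classes and logarithmic forms]
{Segre classes and Chern classes of logarithmic forms along arbitrary hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We express the Chern polynomial of the sheaf of logarithmic $1$-forms of an arbitrary arrangement in $\PP^d$ through its Poincar\'e polynomial and a Segre class supported on the non-free locus.
This removes both hypotheses, local tameness and a zero-dimensional non-free locus, from a formula of Denham and Schulze.
We also determine all values of the correction term.
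In particular, the Musta\c{t}\u{a}--Schenck formula characterizes local freeness among locally tame arrangements, but for no $d\ge4$ does it do so among all arrangements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ever since Saito~\cite{Sai80} introduced logarithmic forms along singular divisors, one has asked how their numerical invariants reflect the topology of the complement.
For a locally free arrangement $\PP\A$ in $\PP^d$, Musta\c{t}\u{a} and Schenck~\cite{MS01} proved that
\begin{equation}\label{eq:MS}
c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t),
\end{equation}
where $c_t$ is the Chern polynomial and $\pi$ is the Poincar\'e polynomial of the complement.
Denham and Schulze~\cite[Thm.~5.13]{DS12} went beyond the locally free case.
They showed that, if $\PP\A$ is locally tame and its non-free locus is zero-dimensional, then
\begin{equation}\label{eq:DS}
c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t)+N(\PP\A)t^d,
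\end{equation}
where $N(\PP\A)$ is the length of $\SExt^1(\Omega^1(\PP\A),\O)$.
For such arrangements, \eqref{eq:MS} is therefore equivalent to local freeness.
Under the same two hypotheses, Pham~\cite{Pha14} obtained a version for logarithmic derivations, which measures the defect in a formula of Aluffi~\cite{Alu13}.
To our knowledge these are the most general earlier formulas of this kind.
Here we remove both hypotheses.

In \S\ref{sec:segre} we attach a Segre polynomial to any complex with torsion cohomology in positive degrees (Definition~\ref{dfn:segre}).
For the structure sheaf of a subscheme it is the usual Segre class.
Let $s_t(\PP\A)$ be the Segre polynomial of the complex whose cohomology consists of the sheaves $\SExt^q(\Omega^1(\PP\A)(1),\O)$ with $q\ge1$.
Our main result, Theorem~\ref{th:main}, states that
\[
c_t(\Omega^1(\PP\A)(1))=\frac{\pi(\PP\A,t)}{1-s_t(\PP\A)}
\]
for \emph{every} arrangement, and gives the corresponding formula for derivations.
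If $\PP\A$ is locally tame, $s_t(\PP\A)$ depends only on the sheaf $\SExt^1$ that occurs in \eqref{eq:DS}.
In general, $1-s_t(\PP\A)$ is a product of local factors indexed by the non-free flats (Proposition~\ref{prp:local}).
The coefficient of $s_t(\PP\A)$ in the codimension of the non-free locus is an alternating sum of lengths (Theorem~\ref{th:first}), which reduces to $N(\PP\A)$ in the situation of \eqref{eq:DS}.

In \S\ref{sec:real} we find all polynomials that occur as $s_t(\PP\A)$ (Theorem~\ref{th:real}).
They are exactly the integer polynomials $\sigma_3t^3+\dots+\sigma_dt^d$ with $\sigma_3\ge0$.
For locally tame arrangements, one gets exactly zero and those whose first nonzero coefficient is positive.
It turns out that \eqref{eq:MS} implies local freeness for all locally tame arrangements (Corollary~\ref{cor:converse}), while this implication fails without tameness in every dimension $d\ge4$.
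Example~\ref{ex:34} exhibits the failure with $34$ hyperplanes in $\PP^4$.
For even $d$, such examples exist with zero-dimensional non-free locus; we do not know whether this is so for odd $d\ge5$.

Like \cite{DS12}, we rely on the count of critical points of master functions due to Orlik and Terao~\cite{OT95}.
Instead of resolving exterior powers, we count these points on a Nash transform of the sheaf of logarithmic forms, in the spirit of the Chern--Mather classes of \cite{Mac74}.
Related counts were made by Denham, Garrousian and Schulze~\cite{DGS12} on the variety of critical points, and by Huh~\cite{Huh13} on normal crossing compactifications.

\section{Log forms}

\subsection{Notation}

Let $\A$ be a central arrangement of $n$ hyperplanes in a complex vector space $V$ of dimension $\ell=d+1$, not necessarily essential.
Let $R=\Sym(V^*)$, and let $\alpha_H$ be an equation of $H\in\A$.
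We write $L(\A)$ for the intersection lattice, $\mu$ for its M\"obius function, and $L_k(\A)$ for the set of flats of codimension $k$.
The localization $\A_X=\{H\in\A\mid H\supseteq X\}$ is regarded as an essential arrangement in $V/X$, unless we say otherwise.

We use the conventions of \cite[\S\S2--3]{DS12}, where the following facts can be found.
The modules $\Omega^1(\A)$ of logarithmic $1$-forms and $D(\A)$ of logarithmic derivations are reflexive and dual to each other.
They are graded so that $d\alpha_H/\alpha_H$ and the Euler derivation $\chi$ have degree $0$.
One has
\begin{equation}\label{eq:wedge}
\Omega^p(\A)\cong\Big(\bigwedge\nolimits^p\Omega^1(\A)\Big)^{\vee\vee},\qquad\Omega^\ell(\A)\cong R(n-\ell).
\end{equation}
Whenever we consider the projective arrangement $\PP\A$ in $\PP V=\PP^d$, we assume $\A\ne\emptyset$.
Then $\Omega^1(\A)\cong\Omega_0^1(\A)\oplus R$, where $\Omega^1_0(\A)$ is the kernel of contraction with $\chi$.
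Its dual is $D^0(\A)=D(\A)/R\chi$.
The associated sheaves on $\PP V$ are $\Omega^1(\PP\A)$ and $D(\PP\A)$.
We write
\[
\pi(\PP\A,t)=\pi(\A,t)/(1+t)=1+b_1t+\dots+b_dt^d,
\]
and identify the Chow ring of $\PP V$ with $\ZZ[t]/\ideal{t^\ell}$.

The \emph{non-free locus} of $\PP\A$ is the set where $\Omega^1(\PP\A)$ is not locally free.
It is the union of the $\PP X$ for which $\A_X$ is not free, and it has codimension at least $3$.
The arrangement $\A$ is \emph{tame} if $\pd\Omega^p(\A)\le p$ for all $p$.
Products and localizations of tame arrangements are tame.
One calls $\PP\A$ \emph{locally tame}, respectively \emph{locally free}, if $\A_X$ is tame, respectively free, for all flats $X\ne0$.

\subsection{Local factors}

Let $M$ be a finitely generated graded $R$-module with Hilbert series $h(M,x)$.
Write $(1-x)^\ell h(M,x)=\sum_am_ax^{-a}$, so that $m_a$ is the signed number of summands $R(a)$ in a finite graded free resolution.
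We set
\[
c_t(M)=\prod_a(1+at)^{m_a}=\sum_{j\ge0}c_j(M)t^j,\qquad \ch_t(M)=\sum_am_ae^{at}.
\]
These definitions extend to virtual modules.
Modulo $t^\ell$, the series $c_t(M)$ is the Chern polynomial of $\widetilde M$.
Both $\log c_t(M)$ and $\ch_t(M)$ are expressed through the power sums $\sum_am_aa^j$, and comparing them gives, for $k\ge1$,
\begin{equation}\label{eq:chc}
\ch_t(M)=Nt^k+O(t^{k+1})\ \Longrightarrow\ c_t(M)=1+(-1)^{k-1}(k-1)!\,Nt^k+O(t^{k+1}).
\end{equation}
If $M$ has finite length, this applies with $k=\ell$ and $N=\length M$.

\begin{dfn}
For a central arrangement $\A$ and $X\in L(\A)$, we define elements of $1+t\ZZ[[t]]$ by
\[
\rho(\A)=\frac{\pi(\A,t)}{c_t(\Omega^1(\A)(1))},\qquad
\rho^\circ(\A_X)=\prod_{Y\in L(\A),\,Y\supseteq X}\rho(\A_Y)^{\mu(Y,X)}.
\]
\end{dfn}

The series $\rho$ is multiplicative on products of arrangements.
It equals $1$ for free arrangements, by Terao's factorization theorem \cite[Thm.~4.137]{OT92}.
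In particular, it does not change under essentialization.
For $\A\ne\emptyset$, cancelling $1+t$ gives
\begin{equation}\label{eq:rho}
\rho(\A)=\pi(\PP\A,t)/c_t(\Omega^1_0(\A)(1)).
\end{equation}

\begin{prp}\label{prp:local}
We have $\rho(\A)=\prod_{X\in L(\A)}\rho^\circ(\A_X)$.
Moreover, $\rho^\circ(\A_X)\equiv1$ modulo $t^{\codim X}$, and $\rho^\circ(\A_X)=1$ if $\A_X$ is free.
\end{prp}

\begin{proof}
The first claim is M\"obius inversion, and the last holds because localizations of free arrangements are free.
For the congruence we may assume that $\A$ is essential and $X=0$.
We treat numerators and denominators separately.

We have $\pi(\A_Y,t)=1+\sum_{Y\subseteq Z\ne V}|\mu(V,Z)|t^{\codim Z}$.
Its logarithm is a sum over tuples $(Z_1,\dots,Z_j)$ of flats containing $Y$.
The term of each tuple is independent of $Y$ and has degree $\sum_i\codim Z_i$.
In $\sum_Y\mu(Y,0)\log\pi(\A_Y,t)$ only tuples with $\bigcap_iZ_i=0$ survive, and their degree is at least $\ell$.

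For the denominators, regard each $\A_Y$ as an arrangement in $V$.
The functor $Y\mapsto\Omega^1(\A_Y)$ is local.
By the theorem of Solomon and Terao on local functors (\cite{ST87}, see \cite[\S4.6]{OT92}), the function $\sum_Y\mu(Y,0)h(\Omega^1(\A_Y),x)$ has no pole at $x=1$.
Hence $\ch_t$ of the virtual module $\sum_Y\mu(Y,0)[\Omega^1(\A_Y)(1)]$ is divisible by $t^\ell$, and \eqref{eq:chc} applies.
\end{proof}

\begin{cor}\label{cor:pullback}
Let $\B$ be a central arrangement in a vector space $W$.
Let $\phi\colon V\to W$ be a general linear map, where $\ell\ge2$, and put $\A=\{\phi^{-1}H\mid H\in\B\}$.
Then $\A$ and $\B$ have the same localizations at flats of codimension $<\ell$, and $\rho(\A)\equiv\rho(\B)$ modulo $t^\ell$.
\end{cor}

\begin{proof}
The map $V\to W/Y$ has maximal rank for every $Y\in L(\B)$.
Hence $Y\mapsto\phi^{-1}Y$ is a bijection between flats of codimension $<\ell$, and $\phi$ identifies the corresponding localizations.
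Now use Proposition~\ref{prp:local}.
\end{proof}

\section{Segre classes}\label{sec:segre}

\subsection{Torsion complexes}

By a \emph{modification} we mean a birational morphism $\nu\colon Y\to\PP^d$ from a smooth projective variety.
We denote by $-^\vee$ also the involution of the Grothendieck group $K(Y)$ that dualizes vector bundles.

Let $\T$ be a bounded complex of coherent sheaves on $\PP^d$ whose cohomology sheaves are torsion and vanish in degrees $\le0$.
For a modification $\nu$, put
\[
\xi_\nu=\sum_{q\ge1}(-1)^{q-1}[\mathscr{H}^q(L\nu^*\T)]\in K(Y).
\]
Note that the cohomology in degrees $\le0$ is discarded.
To compute this class, choose a bounded complex $\F^\bullet$ of vector bundles with $\tau_{\ge1}\F^\bullet\cong\T$ in the derived category.
As $L\nu^*\tau_{\le0}\F^\bullet$ has no cohomology in positive degrees, $\mathscr{H}^q(L\nu^*\T)=\mathscr{H}^q(\nu^*\F^\bullet)$ for $q\ge1$.
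Therefore
\begin{equation}\label{eq:xi}
\xi_\nu=\sum_{q\ge1}(-1)^{q-1}[\nu^*\F^q]-[\I_\nu],
\end{equation}
where $\I_\nu$ is the image of $\nu^*\F^0\to\nu^*\F^1$.
We call $\nu$ \emph{adapted} if $\I_\nu$ is locally free for some choice of $\F^\bullet$.

\begin{lem}\label{lem:adapted}
For any choice of $\F^\bullet$, there is a modification $\nu$ for which $\I_\nu$ is locally free and which is an isomorphism outside the support of $\T$.
The class $\nu_*c(\xi_\nu^\vee)$ is the same for all adapted $\nu$.
\end{lem}

\begin{proof}
Outside the support of $\T$, the kernel of $\F^0\to\F^1$ is a subbundle, so it defines a section of a Grassmann bundle of $\F^0$.
Let $Y$ be a resolution of the closure of this section that is an isomorphism over its smooth locus.
The tautological subbundle $\K\subseteq\nu^*\F^0$ maps to zero in $\nu^*\F^1$.
The map $\nu^*\F^0/\K\to\nu^*\F^1$ is generically injective, hence injective, and so $\I_\nu\cong\nu^*\F^0/\K$.

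Now let $\nu$ be adapted, and let $g\colon Y'\to Y$ be birational with $Y'$ smooth and projective.
The map $g^*\I_\nu\to g^*\nu^*\F^1$ is again injective, so $\I_{\nu g}=g^*\I_\nu$.
By \eqref{eq:xi}, $\xi_{\nu g}=g^*\xi_\nu$.
Since any two modifications are dominated by a third, the projection formula finishes the proof.
\end{proof}

\begin{dfn}\label{dfn:segre}
The \emph{Segre polynomial} of $\T$ is
\[
s_t(\T)=1-\nu_*c(\xi_\nu^\vee)\in\ZZ[t]/\ideal{t^{d+1}},
\]
where $\nu$ is adapted.
For a torsion sheaf $\E$ we put $s_t(\E)=s_t(\E[-1])$.
\end{dfn}

By construction, $s_t(\T)$ is the class of a cycle on the support of $\T$.
For a sheaf, $\xi_\nu$ is the class of the ordinary pullback $\nu^*\E$.
By Cramer's rule, $\nu$ is then adapted as soon as it makes the zeroth Fitting ideal of $\E$ invertible.
Closely related Segre classes of modules occur in the theory of Buchsbaum--Rim multiplicities; see \cite{KT96,And23}.

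No resolution of singularities is needed in computations.
By \eqref{eq:xi}, $1-s_t(\T)$ is the product of $\prod_{q\ge1}c_{-t}(\F^q)^{(-1)^{q-1}}$ and $\nu_*\big(c(\I_\nu^\vee)^{-1}\big)$.
The latter is the Segre class of the cone defined by the symmetric algebra, modulo torsion, of the image of $\F^0\to\F^1$.

\begin{exa}\label{ex:scheme}
Let $Z\subsetneq\PP^d$ be a subscheme whose Segre class pushes forward to $\sum_jz_jt^j$.
If $\nu^{-1}Z$ is a Cartier divisor $E$, then $c([\O_E(-a)]^\vee)=1-E/(1+at+E)$.
By \cite[Cor.~4.2.2]{Ful98},
\[
s_t(\O_Z(-a))=\sum_jz_j\frac{t^j}{(1+at)^j}.
\]
For a linear subspace of codimension $k$, this is $t^k/(1+(a+1)t)^k$.
\end{exa}

\subsection{Nash transforms}

For a coherent sheaf $\M$ on $\PP^d$, put
\[
\T(\M)=\tau_{\ge1}R\SHom(\M,\O).
\]
Its cohomology sheaves are the $\SExt^q(\M,\O)$ with $q\ge1$, and its support is the set where $\M$ is not locally free.

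\begin{lem}\label{lem:nash}
There is a modification $\nu$, which is an isomorphism where $\M$ is locally free, and a surjection of $\nu^*\M$ onto a vector bundle $\Q$ of the same rank, such that
\[
\nu_*c(\Q)=c_t(\M)\big(1-s_t(\T(\M))\big).
\]
\end{lem}

\begin{proof}
Let $\F_\bullet\to\M$ be a finite locally free resolution, and put $\F^q=\F_q^\vee$.
Take $\nu$ and $\K$ as in the proof of Lemma~\ref{lem:adapted}, and let $\Q=\K^\vee$.
The surjection $\nu^*\F_0\to\Q$ factors through $\nu^*\M$.
By \eqref{eq:xi}, $\xi_\nu^\vee=[\Q]-\sum_q(-1)^q[\nu^*\F_q]$, and the claim follows from the projection formula.
\end{proof}

\section{Chern classes}\label{sec:chern}

\subsection{The general formula}

We abbreviate
\[
s_t(\PP\A)=s_t\big(\T(\Omega^1(\PP\A)(1))\big),\qquad s'_t(\PP\A)=s_t\big(\T(D(\PP\A)(-1))\big).
\]

\begin{thm}\label{th:main}
For every arrangement $\PP\A$ in $\PP^d$,
\[
c_t(\Omega^1(\PP\A)(1))=\frac{\pi(\PP\A,t)}{1-s_t(\PP\A)}
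\qquad\text{and}\qquad
c_t(D(\PP\A)(-1))=\frac{\pi(\PP\A,-t)}{1-s'_t(\PP\A)}.
\]
\end{thm}

By \eqref{eq:rho} and Proposition~\ref{prp:local}, the first formula says that
\begin{equation}\label{eq:srho}
1-s_t(\PP\A)\equiv\rho(\A)=\prod_{\A_X\text{ not free}}\rho^\circ(\A_X)\mod t^\ell.
\end{equation}
In the locally tame case, $\SExt^q(\Omega^1(\PP\A),\O)$ vanishes for $q\ge2$, which gives the following.

\begin{cor}
If $\PP\A$ is locally tame and $\E=\SExt^1(\Omega^1(\PP\A)(1),\O)$, then
\[
c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t)/(1-s_t(\E)).
\]
\end{cor}

The proof of Theorem~\ref{th:main} rests on the next statement.
Let $U\subset\PP V$ be the complement of $\PP\A$.

\begin{prp}\label{prp:count}
Let $\nu\colon Y\to\PP V$ be a modification that is an isomorphism over $U$.
Let $\Q$ be a vector bundle of rank $d$ on $Y$, with maps
\[
\varphi\colon\nu^*\Omega^1(\PP\A)(1)\to\Q,\qquad \psi\colon\nu^*D(\PP\A)(-1)\to\Q^\vee
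\]
such that $\ideal{\psi\theta,\varphi\eta}=\ideal{\theta,\eta}$ for all local sections $\theta$ and $\eta$.
Then $\nu_*c(\Q)=\pi(\PP\A,t)$.
\end{prp}

\begin{proof}
Over $U$ the pairing is perfect, so $\varphi$ is an isomorphism there.
Fix $1\le k\le d$, choose general linear forms $y_0,\dots,y_{d-k}$, and put
\[
\Lambda=\{y_1=\dots=y_{d-k}=0\}\cong\PP^k,\qquad U_0=(\Lambda\cap U)\setminus\{y_0=0\}.
\]
Both $\Lambda$ and $\Lambda\cap\{y_0=0\}$ are transverse to all $\PP X$ with $X\in L(\A)$.
By Bertini's theorem, $Z=\nu^{-1}\Lambda$ is smooth of pure dimension $k$.
We must show that $c_k(\Q|_Z)$ has degree $b_k$.

Choose a general $\lambda\in\C^\A$ with $\sum_H\lambda_H=1$, and let $\omega_\lambda=\sum_H\lambda_H\,d\alpha_H/\alpha_H$.
In particular, $\lambda_X=\sum_{H\supseteq X}\lambda_H$ is nonzero for all flats $X\ne V$.
For $y\in V^*$, the form
\[
\eta(y)=dy-y\,\omega_\lambda
\]
is annihilated by $\chi$, so it is a global section of $\Omega^1(\PP\A)(1)$.
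Let $\eta_i$ be the section $\varphi\eta(y_i)$ of $\Q$.

We claim that $\eta_0,\dots,\eta_{d-k}$ are linearly independent at every point of $Z$ that lies over a point $[v]\in\Lambda\setminus U_0$.
Suppose that $\sum_ie_i\eta_i$ vanishes at such a point, and let $y=\sum_ie_iy_i$.
Applying $\psi$, we see that $\ideal{\theta,\eta(y)}$ vanishes at $v$ for every homogeneous vector field $\theta$ that is logarithmic near $v$.
Let $X$ be the smallest flat containing $v$.

First, $y(v)=0$.
This is clear if $y_0(v)=0$.
Otherwise $[v]\notin U$, so $X\ne V$.
The Euler field $\theta$ of a linear complement of $X$ is logarithmic near $v$ and vanishes along $X$.
It gives $0=\ideal{\theta,\eta(y)}(v)=-\lambda_Xy(v)$, as required.
Next, the constant fields $\p_w$ with $w\in X$ are logarithmic near $v$, and they give $0=\ideal{\p_w,\eta(y)}(v)=y(w)$.
Thus $y|_X=0$.
If $y_0(v)=0$, transversality of $\Lambda\cap\{y_0=0\}$ and $\PP X$ forces all $e_i$ to vanish.
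If $y_0(v)\ne0$, then $y(v)=0$ gives $e_0=0$, and transversality of $\Lambda$ and $\PP X$ does the rest.
This proves the claim.

Over $U_0$ we use the chart $y_0=1$.
There $\eta_1,\dots,\eta_{d-k}$ are the conormal vectors $dy_i$ of $\Lambda$, and $\eta_0=-\omega_\lambda$.
Hence $\eta_1,\dots,\eta_{d-k}$ span a trivial subbundle of $\Q|_Z$.
The quotient $\Q'$ has rank $k$, satisfies $c_k(\Q')=c_k(\Q|_Z)$, and restricts to the cotangent bundle of $U_0$.
By the claim, the zero scheme of $\eta_0$ as a section of $\Q'$ is the zero scheme of $\omega_\lambda|_{U_0}$.

The set $U_0$ is the complement of an affine arrangement in $\C^k$ whose intersection poset consists of the flats of $\A$ of codimension at most $k$.
If $\A$ has rank at most $k$, the affine hyperplanes have a common point.
The Euler field at that point contracts $\omega_\lambda$ to $1$, so there are no zeros; also $b_k=0$.
Otherwise the affine arrangement is essential.
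Then, by the main theorem of \cite{OT95}, the zeros of $\omega_\lambda|_{U_0}$ are nondegenerate, and their number is the absolute value of the Euler characteristic of $U_0$.
The normalization of $\lambda$ is harmless here, since scaling $\lambda$ does not change the zeros.
The number in question is
\[
\sum_{j=0}^k(-1)^{k-j}(b_j+b_{j-1})=b_k,
\]
where $b_0=1$ and $b_{-1}=0$.
In both cases $\deg c_k(\Q')=b_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:nash} to $\M=\Omega^1(\PP\A)(1)$, and let $\varphi\colon\nu^*\M\to\Q$ be the surjection.
Its kernel is torsion, so the pairing with $\nu^*D(\PP\A)(-1)$ factors through $\Q$.
This defines $\psi$.
By Proposition~\ref{prp:count}, $\nu_*c(\Q)=\pi(\PP\A,t)$, which is the first formula.

For the second, apply Lemma~\ref{lem:nash} to $\M=D(\PP\A)(-1)$.
By the same argument, $\Q^\vee$ satisfies the hypotheses of Proposition~\ref{prp:count}, so $\nu_*c(\Q)=\pi(\PP\A,-t)$.
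\end{proof}

\subsection{The first correction}

Let $S$ be a polynomial ring over $\C$ in $k\ge3$ variables.
Let $M$ be a reflexive graded $S$-module of rank $k-1$ that is locally free away from the origin, and let $F_\bullet\to M$ be a finite graded free resolution.
Denote by $\bigwedge^kF_\bullet$ the antisymmetric summand of the complex $F_\bullet^{\otimes k}$, formed with the Koszul sign rule.
Away from the origin it is quasi-isomorphic to $\bigwedge^kM=0$.
We can therefore define
\[
\kappa(M)=\sum_i(-1)^i\length H_i\Big(\bigwedge\nolimits^kF_\bullet\Big).
\]
This integer does not change when $M$ is twisted.

\begin{prp}\label{prp:kappa}
In this situation, the following hold.
\begin{enumerate}
\item\label{k1} $\kappa(M)=c_k(M)$.
\item\label{k2} If $\pd M\le1$, then $\kappa(M)=\length\Ext^1_S(M,S)$.
\item\label{k3} If $\pd M^\vee\le1$, then $\kappa(M)=(-1)^{k-1}\big((k-1)!-1\big)\length\Ext^1_S(M^\vee,S)$.
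\end{enumerate}
\end{prp}

\begin{proof}
\eqref{k1} We use the generating function of \cite[\S5.1]{DS12}.
Let $\bigoplus_iS(a_i)$ and $\bigoplus_jS(a'_j)$ be the sums of the even and of the odd terms of $F_\bullet$.
The exterior algebra of $F_\bullet$ is the exterior algebra of the former tensored with the symmetric algebra of the latter.
Hence the alternating sum of $\ch_t$ over the terms of $\bigwedge^kF_\bullet$, which equals $\kappa(M)t^k+O(t^{k+1})$, is the coefficient of $u^k$ in
\[
\frac{\prod_i(1+ue^{a_it})}{\prod_j(1+ue^{a'_jt})}
=(1+u)^{k-1}\frac{\prod_i(1+w(e^{a_it}-1))}{\prod_j(1+w(e^{a'_jt}-1))},\qquad w=\frac u{1+u}.
\]
The last fraction has the form $\sum_qg_q(t)w^q$ with $g_q(t)=c_q(M)t^q+O(t^{q+1})$.
The coefficient of $u^k$ in $u^q(1+u)^{k-1-q}$ is $1$ for $q=k$ and $0$ otherwise.
So the coefficient we seek is $g_k(t)$.

\eqref{k2} We may assume that $M$ is not free.
Let $0\to F_1\to F_0\to M\to0$ be a minimal resolution, and let $I$ be the ideal of maximal minors of $F_1\to F_0$.
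On $\PP^k=\Proj S[z]$ this map degenerates at a single point, which is the expected codimension.
The Thom--Porteous formula \cite[Thm.~14.4]{Ful98} gives $c_k(M)=\length S/I$.
By \cite[Cor.~4.5]{BR64}, if an $r\times(r+k-1)$ matrix over a Cohen--Macaulay local ring of dimension $k$ has a cokernel of finite length, then this length is the colength of its ideal of maximal minors.
Apply this to $F_0^\vee\to F_1^\vee$.

\eqref{k3} This is the computation of \cite{Pha14} with the roles of $M$ and $M^\vee$ exchanged.
Dualizing a resolution of $M^\vee$ of length one gives $c_t(M)=c_{-t}(M^\vee)\,c_t(\Ext^1_S(M^\vee,S))$.
Take the coefficient of $t^k$, using \eqref{eq:chc} and applying \eqref{k1} and \eqref{k2} to $M^\vee$.
\end{proof}

If $\B$ is an essential arrangement of rank $k\ge3$ and $\PP\B$ is locally free, we put $\kappa(\B)=\kappa(\Omega_0^1(\B))$.
By Proposition~\ref{prp:local}, $\rho(\B)=\rho^\circ(\B)\equiv1$ modulo $t^k$.
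The numerator in \eqref{eq:rho} has degree $k-1$, so Proposition~\ref{prp:kappa}.\eqref{k1} gives
\begin{equation}\label{eq:rhokappa}
\rho(\B)=\rho^\circ(\B)=1-\kappa(\B)t^k+O(t^{k+1}).
\end{equation}

\begin{thm}\label{th:first}
Let $3\le k\le d$, and assume that the non-free locus of $\PP\A$ has codimension at least $k$.
Then, modulo $t^{k+1}$,
\[
c_t(\Omega^1(\PP\A)(1))-\pi(\PP\A,t)\equiv s_t(\PP\A)\equiv\sum_{X\in L_k(\A)}\kappa(\A_X)\,t^k.
\]
In particular, every arrangement with zero-dimensional non-free locus satisfies
\begin{equation}\label{eq:isolated}
c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t)+\sum_{X\in L_d(\A)}\kappa(\A_X)\,t^d.
\end{equation}
\end{thm}

\begin{proof}
Modulo $t^{k+1}$, only flats of codimension $k$ contribute to \eqref{eq:srho}, and their factors are given by \eqref{eq:rhokappa}.
This proves the second congruence.
The first then follows from Theorem~\ref{th:main}.
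\end{proof}

The agreement of the two polynomials in degrees below $k$ is \cite[Prop.~5.18]{DS12}.
In the locally tame case, Proposition~\ref{prp:kappa}.\eqref{k2} turns \eqref{eq:isolated} into \eqref{eq:DS}.
It also shows that $\kappa(\A_X)>0$ for each non-free $\A_X$ in Theorem~\ref{th:first}, whence the following.

\begin{cor}\label{cor:converse}
Let $\PP\A$ be locally tame.
If it is not locally free, then $s_t(\PP\A)\ne0$, and the first nonzero coefficient is positive.
Thus \eqref{eq:MS} holds if and only if $\PP\A$ is locally free.
\end{cor}

\section{Realization}\label{sec:real}

We now determine the possible values of $s_t(\PP\A)$.
All of them will be built from two families of arrangements.

\subsection{A tame family}

For $k\ge3$ and $m\ge1$, take coordinates $x_i$ for $i\in\ZZ/(k+1)$, and $u_1,\dots,u_{m-1}$.
Let $\W_{k,m}$ be defined by the forms
\[
\alpha_i=x_{i+1}-x_i,\qquad x_i-u_a,\qquad u_a-u_b\quad(a<b).
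\]
It is the graphic arrangement of the join of a cycle and a complete graph.

\begin{prp}\label{prp:wheel}
The arrangement $\W_{k,m}$ is tame, and $\rho(\W_{k,m})=1-t^k/(1+mt)^k$.
\end{prp}

\begin{proof}
Let $T$ be the cokernel of $(\alpha_1,\dots,\alpha_k)\colon R(-1)\to R^k$.
The Koszul complex shows that $\bigwedge^pT$ is reflexive of projective dimension $p$ for $p\le k-2$.
Moreover $(\bigwedge^{k-1}T)^{\vee\vee}$ is free.
So $\pd(\bigwedge^pT)^{\vee\vee}\le p$ for all $p$.

First let $m=1$.
The forms $dx_0$ and $d\alpha_i/\alpha_i$ generate $\Omega^1(\W_{k,1})$ in codimension one, and $\sum_i\alpha_i\cdot d\alpha_i/\alpha_i=0$.
As $\sum_i\alpha_i=0$, the module with these generators and this relation is $R(-1)\oplus R\oplus T$.
It is reflexive of rank $k+1$, and is therefore isomorphic to $\Omega^1(\W_{k,1})$.

For general $m$, the derivations $\delta_e=\sum_ix_i^e\p_{x_i}+\sum_au_a^e\p_{u_a}$ with $0\le e\le m-2$ are logarithmic.
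Their $u$-parts form a basis for the braid arrangement in the $u_a$.
So each element of $D(\W_{k,m})$ is uniquely the sum of a combination of the $\delta_e$ and a logarithmic derivation annihilating all $u_a$.
Put $P(s)=\prod_a(s-u_a)$.
The derivations of the latter kind are exactly the $\sum_iP(x_i)g_i\p_{x_i}$ with $\sum_ig_i\p_{x_i}\in D(\W_{k,1})\otimes\C[u]$.
Dualizing, we obtain
\[
\Omega^1(\W_{k,m})(1)\cong T(m)\oplus\bigoplus_{e=0}^mR(e).
\]
Tameness now follows from \eqref{eq:wedge}.
Furthermore,
\[
\Ext^1_R(\Omega^1(\W_{k,m})(1),R)\cong(R/\ideal{\alpha_1,\dots,\alpha_k})(1-m).
\]
By \eqref{eq:srho} and Example~\ref{ex:scheme}, the formula for $\rho$ holds modulo $t^\ell$.
Adjoining unused coordinates makes $\ell$ arbitrarily large without changing $\rho$.
\end{proof}

\subsection{A non-tame family}

For $k\ge3$, consider the sequences $(x_i)_{i\in\ZZ}$ for which $z=x_{i+k}-x_i$ is independent of $i$.
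Let $V$ be the space of these sequences modulo constant ones.
The differences $y_i=x_i-x_{i-1}$, for $i\in\ZZ/k$, are coordinates on $V$, and $z=\sum_iy_i$.
Let $\Sh_k$ be the essential arrangement of $k(k-2)+1$ hyperplanes defined by
\[
z\qquad\text{and}\qquad x_j-x_i\quad(1\le j-i\le k-2).
\]
Allowing also $j-i=k-1$ would give the cone over the Shi arrangement of type $A_{k-1}$.
The derivations below adapt the construction of Suyama and Terao~\cite{SuT12} for that arrangement; compare also the simple-root bases of \cite{AT15}.

\begin{prp}\label{prp:shi}
There is an exact sequence
\[
0\to R(1-k)\to R(2-k)^k\to D^0(\Sh_k)\to0
\]
whose first map is given by a basis of $V^*$.
Hence $\PP\Sh_k$ is locally free, and
\[
\kappa(\Sh_k)=(-1)^{k-1}\big((k-1)!-1\big).
\]
For $q\ge1$, the module $\Ext^q_R(\Omega^1(\Sh_k),R)$ is nonzero exactly when $q=k-2$.
\end{prp}

\begin{proof}
For $a\in\ZZ$ and $r\in\{k-2,k-1\}$, put $g_a^r(s)=\prod_{i=a+1}^{a+r}(s-x_i)$.
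There is a homogeneous polynomial $G_a^r$ in $s$, $z$ and the $x_i$ with
\[
G_a^r(s+z)-G_a^r(s)=z\,g_a^r(s),
\]
and it is unique up to a term independent of $s$.
By uniqueness, the differences $G_a^r(x_j)-G_a^r(x_i)$ do not change when a constant sequence is added to $x$, so they lie in $R$.
Define a derivation $\theta_a^r$ of degree $r$ by $\theta_a^r(z)=0$ and
\begin{equation}\label{eq:theta}
\theta_a^r(x_j-x_i)=G_a^r(x_j)-G_a^r(x_i)
\end{equation}
for $a<i,j\le a+k$.
It depends only on $a$ modulo $k$, because $g^r_{a+k}(s)=g_a^r(s-z)$.
Since $G_a^r(x_{j+k})=G_a^r(x_j)$ for $a<j\le a+r$, equation \eqref{eq:theta} holds for all $a<i,j\le a+k+r$.
In particular, $\theta_a^r\in D(\Sh_k)$.

From $g_{a-1}^{k-1}-g_a^{k-1}=(z-y_a)g_a^{k-2}$ and \eqref{eq:theta} we get $\theta_{a-1}^{k-1}-\theta_a^{k-1}=(z-y_a)\theta_a^{k-2}$.
Summing over $a\in\ZZ/k$ gives
\[
\sum_{a\in\ZZ/k}(z-y_a)\,\theta_a^{k-2}=0.
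\]
The forms $z-y_a$ are a basis of $V^*$, so the module $T=\coker(R(1-k)\to R(2-k)^k)$ that they define is reflexive of rank $k-1$.
We have constructed a map
\[
T\to\{\theta\in D(\Sh_k)\mid\theta(z)=0\}\cong D^0(\Sh_k).
\]

To see that it is injective, evaluate at a point where $z=0$ and $x_1,\dots,x_k$ are distinct.
There $G_a^{k-2}$ is a primitive of
\[
g_a^{k-2}(s)=\frac{(s-x_1)\cdots(s-x_k)}{(s-x_{a-1})(s-x_a)}.
\]
These polynomials are linearly independent for $2\le a\le k$, by partial fractions.
If $\sum_{a=2}^ke_a\theta_a^{k-2}$ vanishes at the point, then $\sum_ae_aG_a^{k-2}$ takes the same value at $x_1,\dots,x_k$.
Having degree less than $k$ in $s$, it is constant, and so all $e_a$ vanish.
Thus our map has rank $k-1$ and is injective.

By \eqref{eq:wedge}, $c_1(D^0(\Sh_k))=k-|\Sh_k|=-k^2+3k-1=c_1(T)$.
So the map is an isomorphism in codimension one, and hence an isomorphism by reflexivity.
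Dualizing, we see that $\Ext^1_R(D^0(\Sh_k),R)$ has length one and that $\Omega^1_0(\Sh_k)$ is a second syzygy of $\C$.
The remaining claims follow from this and Proposition~\ref{prp:kappa}.\eqref{k3}.
\end{proof}

For $d\ge4$, the arrangement $\Sh_d$ is thus not tame.
Adjoining one coordinate gives an arrangement in $\PP^d$ with a single non-free point, for which $N(\PP\A)=0$ while the correction in \eqref{eq:isolated} is nonzero.
So \eqref{eq:DS} as it stands requires tameness in every dimension $d\ge4$.

\subsection{The possible corrections}

We call a polynomial \emph{positive} if it is zero or its first nonzero coefficient is positive.

\begin{thm}\label{th:real}
Let $d\ge3$.
Every $s_t(\PP\A)$ has the form $\sigma=\sigma_3t^3+\dots+\sigma_dt^d$ with $\sigma_i\in\ZZ$.
For $\sigma$ of this form, the following hold.
\begin{enumerate}
\item\label{r1} $\sigma=s_t(\PP\A)$ for some arrangement in $\PP^d$ if and only if $\sigma_3\ge0$.
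\item\label{r2} $\sigma=s_t(\PP\A)$ for some locally tame arrangement in $\PP^d$ if and only if $\sigma$ is positive.
\item\label{r3} If $d\ge4$, every $\sigma$ with $\sigma_3\ge0$ is attained by an arrangement that is not locally tame.
\item\label{r4} If $d\ge4$ is even, every $\sigma=\sigma_dt^d$ is attained by an arrangement whose non-free locus is finite and nonempty.
\end{enumerate}
In each case $\A$ can be chosen essential.
\end{thm}

Taking $\sigma=0$ in \eqref{r3} shows that the converse of the theorem of Musta\c{t}\u{a} and Schenck is false.

\begin{cor}
For every $d\ge4$ there is an essential arrangement in $\PP^d$ that satisfies \eqref{eq:MS} and is not locally free.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Theorem~\ref{th:first} always applies with $k=3$.
A reflexive module over a polynomial ring in three variables has projective dimension at most one.
So $s_t(\PP\A)$ has the stated form, and $\sigma_3\ge0$ by Proposition~\ref{prp:kappa}.\eqref{k2}.
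Necessity in \eqref{r2} is Corollary~\ref{cor:converse}.

For the existence statements, we construct an arrangement $\B$ of any rank with $\rho(\B)\equiv1-\sigma$ modulo $t^\ell$.
We multiply it by a Boolean arrangement of rank $\ell$, which does not change $\rho$, and pull back to $V$ by a general linear map.
The resulting $\A$ is essential, and $s_t(\PP\A)=\sigma$ by Corollary~\ref{cor:pullback} and \eqref{eq:srho}.
By the same corollary, its local properties can be read from $\B$.

Let $\sigma$ be positive.
We show that $\B$ can be taken to be a product of arrangements $\W_{k,m}$, and hence tame.
For $\sigma=0$ take the empty product.
Otherwise let $\sigma_k>0$ be the first nonzero coefficient, and use descending induction on $k$.
By Proposition~\ref{prp:wheel},
\[
\rho(\W_{k,m})^{\sigma_k}=1-\sigma_kt^k+km\sigma_kt^{k+1}+O(t^{k+2}).
\]
Define $\sigma'$ by $1-\sigma'\equiv(1-\sigma)/\rho(\W_{k,m})^{\sigma_k}$ modulo $t^\ell$.
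If $k=d$, then $\sigma'=0$.
If $k<d$, then $\sigma'$ begins with $(\sigma_{k+1}+km\sigma_k)t^{k+1}$, which is positive for large $m$.
By induction, $\sigma'$ is realized by some $\B'$, and we take $\B=\B'\times\W_{k,m}^{\sigma_k}$.
This proves \eqref{r2}, and also \eqref{r1} for $d=3$.

Now let $d\ge4$ and $\sigma_3\ge0$.
By \eqref{eq:rhokappa} and Proposition~\ref{prp:shi}, $\rho(\Sh_4)=1+5t^4+O(t^5)$.
For $j\ge1$, define $\sigma'$ by $1-\sigma'\equiv(1-\sigma)/\rho(\Sh_4)^j$.
Then $\sigma'_3=\sigma_3$ and $\sigma'_4=\sigma_4+5j$, so $\sigma'$ is positive for large $j$.
Realize it by $\B'$, and take $\B=\B'\times\Sh_4^j$.
This has the non-tame localization $\Sh_4$ at a flat of codimension $4<\ell$, which proves \eqref{r3} and \eqref{r1}.

Finally, let $d\ge4$ be even.
Choose $i,j\ge1$ with $i-j((d-1)!-1)=\sigma_d$, and take $\B=\W_{d,1}^i\times\Sh_d^j$.
Then $\rho(\B)\equiv1-\sigma_dt^d$ modulo $t^\ell$.
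Each factor is non-free of rank $d$, and its proper localizations are free.
Hence all localizations of $\B$ in codimension $<d$ are free, while some in codimension $d$ are not.
This proves \eqref{r4}.
\end{proof}

\begin{exa}\label{ex:34}
The arrangement $\Sh_4$ consists of the nine hyperplanes
\[
y_i,\qquad y_i+y_{i+1}\quad(i\in\ZZ/4),\qquad y_1+y_2+y_3+y_4.
\]
By Proposition~\ref{prp:shi} and the Koszul complex,
\[
c_t(\Omega^1_0(\Sh_4)(1))=\frac{(1+2t)^6}{(1+t)^4}=1+8t+22t^2+20t^3-5t^4+\cdots,
\]
while $\pi(\PP\Sh_4,t)=1+8t+22t^2+20t^3$.
Regard $\Sh_4$ as an arrangement of hyperplanes through a point of $\PP^4$.
Choose five further general points, and add five general hyperplanes through each.
The resulting arrangement $\PP\A$ of $34$ hyperplanes has exactly six non-free points.
They contribute $-5,1,1,1,1,1$ to \eqref{eq:isolated}.
Although $N(\PP\A)=5$, we therefore have
\[
c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t)=1+33t+522t^2+5270t^3+38145t^4.
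\]
\end{exa}

\end{document}
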